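\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fdem}{ \hfill $\square$ }

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{Advancing and retreating bistable waves\\ under long range competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the travelling fronts of $\partial_t u=\partial_{xx}u+u(u-\theta)(1-\phi_\sigma*u)$ when the range $\sigma$ of a bell-shaped kernel is large. We prove that every front connects $0$ to $1$, even when $1$ is Turing unstable, and that an invading front exists however close to $1$ the threshold $\theta$ is. A retreating front exists as well exactly when $1-\theta\leq e^{-(\Lambda+o(1))\sigma}$, for an explicit constant $\Lambda$, and its speed tends to $-\sqrt2$. Thus neither the bistable speed nor its sign is unique, already for the Gaussian and Laplace kernels.
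\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the equation
\begin{equation}\label{edp}
\partial_t u=\partial_{xx}u+u(u-\theta)(1-\phi_\sigma*u)\quad\text{ in }(0,\infty)\times\R,\qquad \phi_\sigma(x):=\frac1\sigma\phi\Big(\frac x\sigma\Big),
\end{equation}
which describes a population with an Allee threshold $0<\theta<1$ and a competition range $\sigma>0$. The kernel is a bell-shaped Lipschitz function. Precisely, we assume that
\begin{equation}\label{noyau}
\begin{gathered}
\phi\geq0\text{ is even and nonincreasing on }[0,\infty),\qquad \int_\R\phi=1,\qquad\int_\R|z|\phi(z)\,dz<\infty,\\
|\phi'(z)|\leq\frac{K_\phi}{1+z^2},\qquad \phi''(z)\leq\frac{K_\phi}{1+z^2},
\end{gathered}
\end{equation}
for some $K_\phi>0$, the last inequality being understood in the sense of distributions. Examples are the Gaussian kernel, the Laplace kernel $\frac12e^{-|z|}$, and every compactly supported $C^2$ bell-shaped kernel.

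By a {\it front} we mean a speed $c\in\R$ and a positive bounded profile $U\in C^2(\R)$ such that
\begin{equation}\label{tw}
-U''-cU'=U(U-\theta)(1-\phi_\sigma*U)\quad\text{ in }\R,
\end{equation}
\begin{equation}\label{bc}
\liminf_{x\to-\infty}U(x)>\theta,\qquad\lim_{x\to+\infty}U(x)=0,\qquad U-\theta\text{ has exactly one zero}.
\end{equation}
A front {\it advances} if $c>0$ and {\it retreats} if $c<0$.

\medskip

For the local equation, where $\phi_\sigma*u$ is replaced by $u$, three facts are classical. The front tends to $1$ at $-\infty$. Its speed is unique, and all front-like solutions travel at this speed \cite{FM}. Finally the speed equals $(1-2\theta)/\sqrt2$, so that the population invades if and only if $\theta<\frac12$. Much of this theory extends to nonlocal equations which keep a comparison principle \cite{WLR}, but nonlocal competition destroys that principle.

For the nonlocal Fisher-KPP equation, waves were constructed by Berestycki, Nadin, Perthame and Ryzhik \cite{BNPR}. The state $1$ may then be Turing unstable, and the question of what lies behind the wave has been studied in \cite{BNPR}, \cite{NPT}, \cite{FZ}, \cite{AC}, \cite{HKNT}. For \eqref{edp}, Alfaro, Coville and Raoul \cite{ACR} constructed a front for every $\sigma$ and $\theta$ (the single crossing in \eqref{bc} is Step 1 in the proof of their Proposition 4.1). They identified its limit at $-\infty$ and its speed only in the focusing regime $\sigma\to0$, where the local picture is recovered. For the related nonlinearity $u^2(1-\phi_\sigma*u)-du$, the waves between the two stable states obtained in \cite{ADV}, \cite{LLC} also require a small $\sigma$, and stationary pulses are constructed in \cite{VV}. Non-monotone bistable equations with delay are treated in \cite{ADG}. These works leave open whether the three facts above survive when the competition is far from local.

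\medskip

We answer this question for large $\sigma$: the first fact survives and the other two fail. Throughout, $\theta_0\in(0,1)$ is arbitrary and fixed.

\begin{theo}[Invasion for every threshold]\label{th:adv}
There exist $c_0>0$ and $\sigma_0>0$, depending only on $\phi$ and $\theta_0$, such that the following holds for all $\sigma\geq\sigma_0$ and all $\theta\in[\theta_0,1)$.
\begin{itemize}
\item[(i)] There exists an advancing front.
\item[(ii)] Every front with $c\geq0$ satisfies $c_0\leq c\leq1/c_0$ and $\sup U\geq c_0\sigma$. In particular no front is stationary.
\item[(iii)] Every front, advancing or retreating, satisfies $\lim_{x\to-\infty}U(x)=1$.
\end{itemize}
\end{theo}

We stress that $\sigma_0$ and $c_0$ do not degenerate as $\theta\to1$. Also, no sign is imposed on the Fourier transform $\hat\phi$. If $\hat\phi$ takes negative values, then $1$ is Turing unstable for fixed $\theta$ and large $\sigma$, and $(iii)$ still holds.

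To describe the retreating fronts, define
\begin{equation}\label{Lambda}
\Phi(y):=\int_{-\infty}^y\phi,\qquad \Lambda:=\frac1{\sqrt2}\int_{-\infty}^0\Big(1-\sqrt{1-2\Phi(y)}\Big)\,dy\in(0,\infty).
\end{equation}
For the Laplace kernel, $\Lambda=\sqrt2\,(1-\ln2)$.

\begin{theo}[The sharp threshold for retreat]\label{th:ret}
For every $\ep\in(0,\Lambda)$ there exists $\sigma_\ep$ such that the following holds for all $\sigma\geq\sigma_\ep$ and all $\theta\in[\theta_0,1)$.
\begin{itemize}
\item[(i)] If $1-\theta\leq e^{-(\Lambda+\ep)\sigma}$, there exists a retreating front.
\item[(ii)] If $1-\theta\geq e^{-(\Lambda-\ep)\sigma}$, every front advances.
\item[(iii)] Every retreating front satisfies $|c+\sqrt2|\leq\ep$.
\end{itemize}
\end{theo}

Hence, for a fixed $\theta>\frac12$, the wave of \cite{ACR} retreats when $\sigma$ is small and advances when $\sigma$ is large.

The growth rates of the Fourier mode $k$ at the states $0$ and $1$ are $-k^2-\theta$ and $-k^2-(1-\theta)\hat\phi(\sigma k)$. Both are negative for all $k$ when $(1-\theta)\sigma^2$ is small. The two theorems therefore give the following.

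\begin{cor}[Non uniqueness of the bistable speed]\label{cor}
Let $\phi$ be any kernel satisfying \eqref{noyau}, let $\ep>0$ and let $\sigma$ be large enough. If $0<1-\theta\leq e^{-(\Lambda+\ep)\sigma}$, then $0$ and $1$ are both linearly stable, and \eqref{edp} has two travelling waves with $U(-\infty)=1$, $U(+\infty)=0$ whose speeds have opposite signs.
\end{cor}

\begin{rem}
The two profiles are front-like initial data, so the convergence theorem of \cite{FM} is false for \eqref{edp}. We do not study the stability of the fronts, nor uniqueness among the advancing ones. Discontinuous kernels, such as the top hat, are not covered.
\end{rem}

Here is the mechanism behind these results. The resource $m=1-\phi_\sigma*U$ varies on the scale $\sigma$, and the excess $(U-\theta)_+$ can carry a mass of order $\sigma$ only where $m$ is nearly zero. If the edge of the front feels such a mass, then part of that mass forms a spike which climbs the gradient of $m$, and the front advances. Otherwise $m\approx1-\theta/2$ at the edge, which is then a Fisher-KPP front in which $0$ invades $\theta$. In that case the excess, of size $1-\theta$ at $-\infty$, is amplified exponentially on its way to the edge, and yet it must remain small. This produces the constant $\Lambda$. The two regimes are separated by a gap in the speeds, which allows us to construct fronts of a prescribed direction with the degree method of \cite{BNS}, \cite{BNPR}, \cite{ACR}.

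\medskip

Section \ref{s:box} sets up the problem in a box. Section \ref{s:speeds} determines the possible speeds for large $\sigma$. The advancing and retreating fronts are constructed in Section \ref{s:construction}, and the convergence to $1$ is proved in Section \ref{s:left}.

\section{Solutions in a box and their limits}\label{s:box}

From now on $\theta\in[\theta_0,1)$ and $\sigma$ is large. The letter $C$ denotes constants depending only on $\phi$ and $\theta_0$; in arguments along a sequence they may also depend on the sequence. In particular $\phi_\sigma(1)\geq1/(C\sigma)$. We write
$$
f:=U-\theta,\qquad w:=\max(f,0),\qquad v:=\max(-f,0),
$$
\begin{equation}\label{m}
m:=1-\phi_\sigma*U=1-\theta+\phi_\sigma*v-\phi_\sigma*w\leq1 .
\end{equation}
Equation \eqref{tw} then reads
\begin{equation}\label{lin}
f''+cf'+qf=0,\qquad q:=Um.
\end{equation}
Fronts are normalized by $U(0)=\theta/2$, and $\xi<0$ denotes the zero of $f$.

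To construct retreating fronts we shall also use a {\it truncated equation}, and only when $1-\theta\leq1/\sigma$. Given $\gamma\in(0,\frac12)$, it is \eqref{lin} with
\begin{equation}\label{trunc}
q:=Um\ \text{ where }U\leq\theta,\qquad q:=\min\big\{Um,\ \tfrac12-\gamma,\ 2-\sigma w\big\}\ \text{ where }U>\theta.
\end{equation}
For either choice of $q$, and for $a\geq1$, $0\leq\tau\leq1$, we look for $(c,U)$ solving
$$
P_\tau(a)\quad\begin{cases}U''+cU'+\tau qf=0\quad\text{ in }(-a,a),\\ U(-a)=1,\qquad U(0)=\theta/2,\qquad U(a)=0.\end{cases}
$$
In the convolution, $U$ is extended by $1$ on the left and by $0$ on the right. We call $U$ {\it admissible} if $U>0$ on $[-a,a)$, $U'(a)<0$, and $f$ has exactly one zero $\xi$, which is simple.

\subsection{A priori estimates}

Below the level $\theta$ the equation is cooperative, so that the sliding method \cite{BN} applies there.

\begin{lem}[Monotonicity below $\theta$]\label{lem:mono}
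Let $U$ be a front or an admissible solution of $P_\tau(a)$. Then $v$ is nondecreasing on $\R$, and $m$ is nondecreasing on $[\xi,\infty)$.
\end{lem}

\noindent{\bf Proof.} By \eqref{noyau}, $\phi_\sigma*w$ is nonincreasing on $[\xi,\infty)$. Hence the second claim follows from the first one and \eqref{m}. Put $a=\infty$, $\tau=1$ for a front. Let $V:=\min(U,\theta)$ and, for $t>0$, let $V_t:=V(\cdot+t)$ and $D:=V-V_t$. We have $D\geq0$ on $(-\infty,\xi]$, $D(\xi)>0$, and $m(\cdot+t)\geq m+\inf D$ on $[\xi,\infty)$. Thus, with $k(V):=V(\theta-V)$,
\begin{equation}\label{slide}
D''+cD'\leq\tau\big[(k(V)-k(V_t))\,m-k(V_t)\inf D\big]\quad\text{ in }(\xi,a-t).
\end{equation}
For a front, fix $A>0$ such that $V\leq\theta/8$ and $m\geq\frac12$ on $[A,\infty)$. Then $D\geq0$ on $(-\infty,A]$ implies $D\geq0$ on $\R$. Indeed, at a negative minimum $-d$ the right hand side of \eqref{slide} would be at most $-\frac38\theta d+\frac18\theta^2d<0$. In a box, $D\geq0$ on $[a-t,\infty)$ trivially.

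It follows in both cases that the closed subset $\mathcal T:=\{t>0:D\geq0\text{ on }\R\}$ of $(0,\infty)$ contains all large $t$. If $t\in\mathcal T$, then \eqref{slide} and the strong maximum principle give $D>0$ on $[\xi,a)$. By continuity on compact intervals and the previous paragraph, $\mathcal T$ is open. Hence $\mathcal T=(0,\infty)$.\fdem

\medskip

The bound on $U$ in the next lemma is obtained as in \cite{BNPR} and \cite[Lemma 2.1]{ACR}.

\begin{lem}[Rough bounds]\label{lem:rough}
Fronts and admissible solutions of $P_\tau(a)$ satisfy $U\leq C\sigma^2$ and $-2<c\leq C\sigma$. Admissible solutions of the truncated problem satisfy $w\leq2/\sigma$ and $-2<c\leq C$.
\end{lem}

\noindent{\bf Proof.} Let $M:=\sup w$. If $\tau=0$ then $M=1-\theta$, so assume $\tau>0$. At an interior maximum $x_0$ of $w$ we have $q(x_0)\geq0$. For the truncated problem this gives $M\leq2/\sigma$.

For the true equation assume $M>2$. We may suppose that $M$ is attained, after replacing a front by a limit of its translates. Since $w''+cw'\geq-M(1+M)$ where $w>0$, we have $w(x)\geq M-\frac12M(1+M)(x-x_0)^2$ on the side of $x_0$ where $c(x-x_0)\geq0$. Therefore
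$$
1\geq\phi_\sigma*U(x_0)\geq\phi_\sigma(1)\frac M{2\sqrt{1+M}},
$$
and $M\leq C\sigma^2$.

In all cases $U''+cU'+(1+M)U\geq0$. If $c\geq2\sqrt{1+M}$, then $e^{cx/2}U$ is convex. In a box this forces $\theta/2\leq e^{-c/2}$, so $c\leq C$. For a front it is impossible: $U'+cU=\int_x^\infty qf<0$ for large $x$, so that $e^{cx/2}U$ tends to $0$ at $\pm\infty$.

Finally $\tau q\leq1$ on the right of $\xi$. If $c\leq-2$, then $z:=e^{cx/2}v$ is convex on $[\xi,1]$. This contradicts $z(\xi)=0$, $z(0)=\theta/2$, $z(1)\leq\theta/e$.\fdem

\subsection{The degree and the limit $a\to\infty$}

Let $X$ be the affine space of the $U\in C^1([-a,a])$ with $U(-a)=1$ and $U(a)=0$. Define
$$
\mathcal K_\tau(c,U):=\big(c+U(0)-\theta/2,\ \tilde U\big),
$$
where $\tilde U\in X$ solves $\tilde U''+c\tilde U'=-\tau qf$, with $q$ and $f$ computed from $U$. This map is compact, it depends continuously on $(\tau,\theta)$, and its fixed points are the solutions of $P_\tau(a)$. Let $\Omega_\theta$ be the open set of the $(c,U)$ such that $U$ is admissible and $|c|+\|U\|_{C^1}<R_a$. Here $R_a$ is independent of $\theta$ and exceeds the bound which Lemma \ref{lem:rough} and the equation provide.

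\begin{lem}[The degree]\label{lem:degree}
A solution of $P_\tau(a)$ which is a $C^1$ limit of admissible functions, possibly with varying $\theta$, is admissible. Moreover $\deg(\mathrm{Id}-\mathcal K_1,\Omega_\theta,0)=\pm1$.
\end{lem}

\noindent{\bf Proof.} For such a limit, $U\geq0$, and $f$ is nonnegative on the left of some point and nonpositive on its right. Each of $U$ and $f$ is a nontrivial solution of a linear homogeneous second order equation with bounded coefficients, so its zeros are simple. This gives the first claim, and shows that the degree does not depend on $\tau$.

For $\tau=0$, the function $\tilde U$ depends only on $c$, is admissible, and $\tilde U(0)=(1+e^{ca})^{-1}$. Hence $\mathcal K_0$ has a single fixed point, which lies in $\Omega_\theta$ and is nondegenerate.\fdem

\begin{lem}[Limits are fronts]\label{lem:limit}
Fix $\sigma$. Let $(c_n,U_n)$ be admissible solutions of $P_1(a_n)$, with $a_n\to\infty$ and thresholds $\theta_n\to\theta<1$. Then a subsequence converges to a front $(c,U)$ of the corresponding equation, true or truncated.
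\end{lem}

\noindent{\bf Proof.} By Lemma \ref{lem:rough} a subsequence converges in $C^1_{loc}$ to a bounded solution with $U(0)=\theta/2$. Since zeros are simple, $U>0$ and $f$ has at most one zero. By Lemma \ref{lem:mono}, $U$ has a limit in $[0,\theta/2]$ at $+\infty$. It is a constant solution, so $U(+\infty)=0$. Likewise, if $f$ has no zero, then $U$ is monotone and $(f,f')\to0$ at $-\infty$.

\smallskip

\noindent\emph{The case $c>0$.} If $f$ had no zero, then $m>0$ and an integration of \eqref{lin} would give $c\theta=\int_\R qf<0$. So $f>0$ near $-\infty$. If $x_k\to-\infty$ and $f(x_k)\to0$, then $f(x_k+\cdot)\to0$ locally uniformly, and so $m(x_k)\to1-\theta$. Hence there are $\kappa,A>0$ such that $q>0$ wherever $x\leq-A$ and $f\leq\kappa$.

Suppose that $\liminf_{-\infty}f=0$. There is then $x_0\leq-A$ with $0<f(x_0)<\kappa$ and $f'(x_0)>0$. On the left of $x_0$ we have $f''=-cf'-qf<0$ as long as $f,f'>0$. Thus $f$ vanishes a second time, which is impossible.

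\smallskip

\noindent\emph{The case $c\leq0$.} It suffices to show that $|f|+|f'|$ is bounded away from $0$ on $(-\infty,0]$. Indeed $f$ then has a zero, and on its left $f(x_k)\to0$ with $x_k\to-\infty$ would imply $f'(x_k)\to0$, because $f>0$ and $f''$ is bounded.

If this bound fails, a diagonal extraction gives $x_n\in(-a_n,0]$ with $(f_n,f_n')(x_n)\to0$. Let $y_n$ be the last point before $x_n$ where $f_n=(1-\theta)/2$. By Gronwall's lemma $x_n-y_n\to\infty$. By Lemma \ref{lem:mono}, a subsequence of $f_n(y_n+\cdot)$ converges to some $g\geq0$. On $(0,\infty)$ it satisfies $0<g\leq(1-\theta)/2$ and $g''+cg'+qg=0$, with $\liminf_{+\infty}q>0$.

Since $e^{cx}g'$ is eventually decreasing, $c\leq0$ and $g>0$, we must have $g'\geq0$ eventually. Then $(g'+cg)'=-qg$ eventually stays below a negative constant, which contradicts the boundedness of $g$ and $g'$.\fdem

\section{The possible speeds for long range kernels}\label{s:speeds}

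\subsection{Estimates uniform with respect to $\sigma$}

For a front, $p:=-U'/U$ is globally defined and solves
\begin{equation}\label{ric}
p'=p^2-cp+fm.
\end{equation}
On $[\xi,\infty)$ we have $fm\geq-1$. As $p$ does not blow up,
\begin{equation}\label{slope}
0\leq-U'\leq(1+|c|)\,U\quad\text{ on }[\xi,\infty).
\end{equation}
This also holds for the truncated fronts given by Lemma \ref{lem:limit}.

Our basic tool is a rescaled test function estimate, in the manner of \cite{MP}.

\begin{lem}[Little mass where $m\neq0$]\label{lem:test}
Let $U$ be a front and $I$ an interval of length $d\geq1$. If $|m|\geq\mu>0$ on the concentric interval $\hat I$ of length $3d$, then
$$
\int_Iw^2\leq C\Big(\frac{(1+|c|)^2}{\mu^2d}+\frac{1+|c|}\mu\Big).
$$
\end{lem}

\noindent{\bf Proof.} We have $w''+cw'+Umw=|U'(\xi)|\delta_\xi$ in the sense of distributions. Test this with $\zeta^4$, where $\zeta$ is a standard cut-off, equal to $1$ on $I$ and supported in $\hat I$. Since $m$ has a constant sign on $\hat I$ and $U\geq w$, we get from \eqref{slope}
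$$
\mu\int\zeta^4w^2\leq C\frac{1+|c|}d\int\zeta^2w+1+|c|\leq C\frac{1+|c|}{\sqrt d}\Big(\int\zeta^4w^2\Big)^{1/2}+1+|c|,
$$
and the estimate follows.\fdem

\begin{lem}[Uniform bounds]\label{lem:unif}
Every front satisfies
\begin{equation}\label{unif}
\sup_{x\in\R}\int_x^{x+\sigma}U\leq C\sigma,\qquad|m|\leq C,\qquad|m'|\leq\frac C\sigma,\qquad m''\geq-\frac C{\sigma^2},\qquad |c|\leq C.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Fix $r_0>0$ with $\phi(2r_0)>0$ and let $|I|=r_0\sigma$. If $\int_Iw\geq2\sigma/\phi(2r_0)$, then $m\leq-1$ on $\hat I$. In that case Lemma \ref{lem:test}, the bound $|c|\leq C\sigma$ and the Cauchy-Schwarz inequality give $\int_Iw\leq C\sigma$. This proves the first estimate, and the three bounds on $m$ follow from it and \eqref{noyau}.

Assume now that $c$ is larger than a suitable constant. We saw in Lemma \ref{lem:rough} that $p>c$ near $+\infty$. On any half-line $[x,\infty)$ where $|fm|\leq c^2/8$, equation \eqref{ric} forces $c/2<p\leq2c$: a value $p\leq c/2$ would persist, and a value $p>2c$ would lead to blow up. As $U$ is bounded, $p>c/2$ cannot hold on all of $\R$. Hence there is a last point $x_1$ where
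$$
w\,(|m|+1/\sigma)=c^2/8.
$$
Put $w_1:=w(x_1)\geq c^2/C$ and $\mu:=|m(x_1)|$. Since $p\leq2c$ on the right of $x_1$, we have $w\geq w_1/10$ on $[x_1,x_1+1/c]$, and the first estimate gives $w_1\leq Cc\sigma$. Consequently $\mu w_1\geq c^2/16$ and $\mu\geq c/(C\sigma)$, so that $|m|\geq\mu/2$ on $[x_1-1,x_1+2]$. Lemma \ref{lem:test} with $d=1$ now yields
$$
c^3\leq C\mu^2w_1^2/c\leq C(c^2+c\mu),
$$
so that $c\leq C$.\fdem

\medskip

In the rest of this section we consider a sequence of fronts with $\sigma\to\infty$, and we omit its index. After extraction, $\theta\to\bar\theta\in[\theta_0,1]$ and $c\to\bar c$. Moreover the measures $w(\sigma y)\,dy$ converge vaguely to a measure $\nu$ supported in $(-\infty,0]$, and the monotone functions $v(\sigma\,\cdot)$ converge a.e. to some $\bar v$. By \eqref{unif},
$$
m(\sigma y)\to\bar m(y):=1-\bar\theta+\phi*\bar v(y)-\phi*\nu(y)\quad\text{ locally uniformly}.
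$$
Lemma \ref{lem:test}, applied with $d$ a small multiple of $\sigma$, shows that
\begin{equation}\label{support}
\bar m=0\quad\text{ on }\supp\nu.
\end{equation}
We distinguish two regimes, according to whether or not $\phi*\nu(0)$ vanishes.

\subsection{When the edge feels the excess mass}

\begin{prop}[A spike which advances]\label{prop:A}
If $\phi*\nu(0)>0$, then $\bar c>0$ and $\liminf\sigma^{-1}\sup U>0$.
\end{prop}

\noindent{\bf Proof.} \emph{Step 1: $m$ increases across the leading part of the mass.} There is $b<0$ such that $\phi(b)>0$ and $\nu((b,0])>0$. Put $\kappa:=\theta_0\phi(b)/4$ and choose $0<\delta<\nu((b,0])$ with $\delta\|\phi'\|_\infty\leq\kappa$. For large $\sigma$ there is $x_1\in(b\sigma,\xi)$ such that
$$
\int_Jw=\delta\sigma,\qquad J:=[x_1,\xi].
$$
Let $x\in J$. Since $v'\geq0$ and $\int_\xi^0v'=\theta/2$, we have $(\phi_\sigma*v)'(x)\geq\frac\theta2\phi_\sigma(x)\geq2\kappa/\sigma$. Since $\phi'\leq0$ on $(0,\infty)$, we have $(\phi_\sigma*w)'(x)\leq\|\phi'\|_\infty\sigma^{-2}\int_x^\xi w\leq\kappa/\sigma$. Thus
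\begin{equation}\label{grad}
m'\geq\kappa/\sigma\quad\text{ on }J.
\end{equation}

\noindent\emph{Step 2: This mass concentrates.} For large $d$, by \eqref{grad} and \eqref{unif}, the set $J\cap\{d\leq\sigma|m|\leq2d\}$ is covered by a bounded number of intervals $I$, of length $d/C$, such that $|m|\geq d/(2\sigma)$ on $\hat I$. By Lemma \ref{lem:test}, the integral of $w$ over this set is at most $C(\sigma/d+\sqrt\sigma)$. Summing over $d=2^jR\leq C\sigma$ we obtain
$$
\int_{J\cap\{\sigma|m|\geq R\}}w\leq C\Big(\frac\sigma R+\sqrt\sigma\ln\sigma\Big)\leq\frac{\delta\sigma}2,
$$
for a fixed large $R$ and all large $\sigma$. The rest of $J$ has length at most $2R/\kappa$. It therefore contains a point where $w\geq\alpha\sigma$, with $\alpha:=\delta\kappa/(4R)$. This proves the bound on $\sup U$.

\smallskip

\noindent\emph{Step 3: The speed is positive.} Let $x_2$ be the last point where $w=\alpha\sigma$. Put $V(t):=w(x_2+t)/\sigma$ and $R':=R/\kappa$. Then
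$$
V(0)=\alpha,\qquad 0\leq V\leq\alpha\ \text{ on }[0,\infty),\qquad\int_0^\infty V\leq\delta.
$$
By \eqref{grad}, $\sigma m(x_2+t)\geq-R+\kappa t$ for $0\leq t\leq\xi-x_2$. On this interval we thus have $-(V'+cV)'=UmV\geq-CV\mathbf 1_{[0,R']}$. We integrate from $t$ to $\xi-x_2$ and use \eqref{slope} to get
\begin{equation}\label{descent}
-V'(t)\leq cV(t)+C\int_{\min(t,R')}^{R'}V+\frac C\sigma .
\end{equation}
This remains true for $t>\xi-x_2$, where $V=0$. Gronwall's lemma, applied backwards on $[0,R']$, gives $\alpha\leq C(V(R')+1/\sigma)$. So $V(R')$ is bounded away from $0$. If $\bar c\leq0$, then \eqref{descent} gives $V'\geq-o(1)$ uniformly on $[R',\infty)$. Hence $\int_0^\infty V\to\infty$, a contradiction.\fdem

\subsection{When the edge does not feel it}

The next lemma also applies to sequences of truncated fronts given by Lemma \ref{lem:limit}. For them $\bar\theta=1$ and $w\leq2/\sigma$, so that $\nu=0$ and \eqref{unif} follows directly from Lemma \ref{lem:rough}.

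\begin{lem}[A Fisher-KPP edge]\label{lem:edge}
If $\phi*\nu(0)=0$, then
$$
\bar c=-2\sqrt{\bar\theta(1-\bar\theta/2)},\qquad\bar v=\bar\theta\,\mathbf 1_{(0,\infty)}.
$$
Moreover a subsequence of $U$ converges in $C^1_{loc}$ to some $W$ such that $(W,W')\to(\bar\theta,0)$ at $-\infty$.
\end{lem}

\noindent{\bf Proof.} Since $\bar v\geq\bar\theta/2$ on $(0,\infty)$, we have $m_0:=\bar m(0)>0$. Also $m\to m_0$ locally uniformly in $x$. By \eqref{slope}, a subsequence of $U$ converges to a solution $W$ of
$$
W''+\bar cW'+m_0W(W-\bar\theta)=0,\qquad W(0)=\bar\theta/2,
$$
on its maximal interval of existence, and $W\geq0$ there. The energy $H:=\frac12W'^2+m_0(\frac13W^3-\frac{\bar\theta}2W^2)$ satisfies $H'=-\bar cW'^2$ and $W'^2\leq2H+1$, so $W$ is global. It decreases to $0$ on $[0,\infty)$, so that $H(+\infty)=0$. Also $W-\bar\theta$ has at most one zero.

Suppose $\bar c\geq0$. Then $H\geq0$, and $|W'|$ is bounded away from $0$ wherever $\bar\theta/2\leq W\leq5\bar\theta/4$. Going to the left, $W$ therefore reaches $5\bar\theta/4$. It cannot return below this level without crossing $\bar\theta$ again. But $(W-\bar\theta)_+\in L^2(\R)$, by Lemma \ref{lem:test} for true fronts and trivially for truncated ones. This contradiction shows that $\bar c<0$.

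Now $H$ is negative and increasing, so $(W,W')\to(\bar\theta,0)$ at $-\infty$. This equilibrium cannot be a focus, whence $\bar c^2\geq4\bar\theta m_0$. The limits of $W$ and the monotonicity of $v$ give $\bar v=\bar\theta\mathbf 1_{(0,\infty)}$, and thus $m_0=1-\bar\theta/2$.

Suppose finally that $\bar c^2>4\bar\theta m_0$, and fix $R>0$ with $W(R)<\bar\theta m_0$. By Lemma \ref{lem:mono}, for large $\sigma$ we have $q\leq\max(\theta m(R),U(R))<c^2/4$ on $[\xi,\infty)$. Then $e^{cx/2}v$ is positive and convex on $(\xi,\infty)$, and vanishes at both ends. This is absurd.\fdem

\begin{prop}[The cost of retreat]\label{prop:B}
If $\phi*\nu(0)=0$, then $\bar\theta=1$, $\bar c=-\sqrt2$ and
$$
\limsup\sigma^{-1}\ln(1-\theta)\leq-\Lambda.
$$
\end{prop}

\noindent{\bf Proof.} Put $N:=(f^2+f'^2)^{1/2}$ and
$$
\lambda(Q):=\operatorname{Re}\frac{|\bar c|-\sqrt{\bar c^2-4Q}}2,\qquad S(y):=\int_y^0\lambda(\bar\theta\bar m(z))\,dz .
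$$
Note that $\lambda(Q)$ has the sign of $Q$, and that $\bar m(0)>0$.

\smallskip

\noindent\emph{Step 1: If $S>0$ on $[b,0)$, then}
\begin{equation}\label{wkb}
N(\sigma y)\leq e^{-\sigma(S(y)+o(1))}\quad\text{\emph{ uniformly for }}y\in[b,0].
\end{equation}
Take any $\eta>0$ so small that $S(y)\geq2\eta|y|$ on $[b,0]$. For a constant $Q$ in a bounded set, the backward propagator of $g''+\bar cg'+Qg=0$ over a length $T$ has norm at most $C(1+T)e^{-\lambda(Q)T}$. Fix $T$ such that $C(1+T)\leq e^{\eta T/2}$.

If $N(x)$ is small and $\sigma$ is large, then on $[x-T,x]$ we have $N\leq C_TN(x)$, and $q=(\theta+f)m$ is close to $\bar\theta\bar m(x/\sigma)$. By continuous dependence on the coefficients, there is $\beta>0$ such that, for large $\sigma$ and $x\in[b\sigma,0]$,
$$
N(x)\leq\beta\quad\Longrightarrow\quad N(x-T)\leq e^{-(\lambda(\bar\theta\bar m(x/\sigma))-\eta)T}N(x).
$$
By Lemma \ref{lem:edge} there is $R\geq T$ such that $N(-R)\leq\beta$ for large $\sigma$. We iterate, and compare the resulting Riemann sums with $S$. By induction on $k$,
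$$
N(-R-kT)\leq\beta\exp\big(-\sigma S(-kT/\sigma)+2\eta kT\big)\leq\beta
$$
as long as $-R-(k-1)T\geq b\sigma$. Since $\eta$ is arbitrarily small, \eqref{wkb} follows.

\smallskip

\noindent\emph{Step 2: We show that $\nu=0$.} Otherwise $y_*:=\max\supp\nu$ is negative, because $\phi*\nu(0)=0$. On $[y_*,0]$ the function $\bar m$ is nondecreasing, and $\bar m(y_*)=0$ by \eqref{support}. Hence $S>0$ on $[b,0)$ for some $b<y_*$. Then \eqref{wkb} shows that $\nu$ vanishes near $y_*$, which is absurd. Thus $\nu=0$ and $\bar m=1-\bar\theta+\bar\theta\Phi$, and \eqref{wkb} holds for every $b<0$.

\smallskip

\noindent\emph{Step 3: A lower bound for $N(b\sigma)$.} For each front we have $\limsup_{-\infty}w\geq1-\theta$. Indeed, otherwise $(U'+cU)'=-Uwm$ would stay below a negative constant near $-\infty$, by \eqref{bc}. Fix $b<0$ and let $x_1$ be the largest point of $(-\infty,b\sigma]$ where $f\geq\theta_0(1-\theta)/2$.

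On $(x_1,b\sigma)$ we have $U\leq\frac32\theta$ and $m\leq1-\theta+\phi_\sigma*v(0)$. By Lemma \ref{lem:edge}, $q\leq\frac38\bar c^2+o(1)\leq s^2/2$ there, where $s:=-c$. The function $g:=f-2f'/s$ satisfies
$$
-f'=\frac s2(g-f),\qquad-g'=\Big(\frac s2-\frac{2q}s\Big)f-\frac s2g,
$$
and $|\frac s2-\frac{2q}s|\leq\frac s2+\frac2sq_-$, with $q_-:=\max(-q,0)$. So, going to the left, $\max(|f|,|g|)$ grows at a rate at most $\frac2sq_-$. We obtain
\begin{equation}\label{far}
1-\theta\leq CN(b\sigma)\exp\Big(C\int_{x_1}^{b\sigma}m_-\Big).
\end{equation}
Since $w\leq1-\theta$ on $(x_1,b\sigma)$, formula \eqref{m} gives $m_-\leq\phi_\sigma*(w\mathbf 1_{\R\setminus(x_1,b\sigma)})$. Put $A:=\sup_x\sigma^{-1}\int_x^{x+\sigma}w\leq C$. As $\nu=0$ and $\phi$ has a finite first moment,
$$
\int_{x_1}^{b\sigma}m_-\leq\int_{b\sigma}^0w+\int_{-\infty}^{x_1}w(x)\,\Phi\Big(\frac{x-x_1}\sigma\Big)dx\leq o(\sigma)+C\sigma A.
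$$
Together with \eqref{wkb} and \eqref{far}, this yields
\begin{equation}\label{cost}
\limsup\sigma^{-1}\ln(1-\theta)\leq-S(b)+C\limsup A,
\end{equation}
where $C$ does not depend on $b$.

\smallskip

\noindent\emph{Step 4: Conclusion.} If $\bar\theta<1$, the left hand side of \eqref{cost} is zero while $S(-\infty)=\infty$. Hence $\bar\theta=1$, and then $\bar c=-\sqrt2$, $\bar m=\Phi$ and $S(-\infty)=\Lambda$.

It remains to see that $A\to0$. If not, along a subsequence there are points $x_\sigma$ with $\int_{x_\sigma}^{x_\sigma+\sigma}w\geq\delta\sigma$, for some $\delta>0$. Since $\nu=0$, we have $x_\sigma/\sigma\to-\infty$. Rescaling around $x_\sigma$ instead of $0$, we get a limit measure $\nu'\neq0$, and the corresponding limit of $m$ is $-\phi*\nu'$. As in \eqref{support}, this limit vanishes on $\supp\nu'$. This is impossible since $\phi(0)>0$.\fdem

\medskip

\noindent{\bf The gap in the speeds.} A sequence of fronts with $\sigma\to\infty$ and $c\geq-1$ can only fall under Proposition \ref{prop:A}, and one with $c<-1$ only under Proposition \ref{prop:B}. Arguing by contradiction and using \eqref{unif}, we find $c_0\in(0,\frac12)$ with the following property. For each $\ep>0$, for $\sigma$ large enough and all $\theta\in[\theta_0,1)$, every front satisfies
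\begin{equation}\label{gap}
\begin{aligned}
\text{either }\quad&c_0\leq c\leq1/c_0\ \text{ and }\ \sup U\geq c_0\sigma,\\
\text{or }\quad&|c+\sqrt2|\leq\ep\ \text{ and }\ 1-\theta<e^{-(\Lambda-\ep)\sigma}.
\end{aligned}
\end{equation}
This proves Theorem \ref{th:adv} $(ii)$ and Theorem \ref{th:ret} $(ii)$, $(iii)$.

\section{Construction of the two fronts}\label{s:construction}

\subsection{The advancing front}

\noindent{\bf Proof of Theorem \ref{th:adv} $(i)$.} By \eqref{gap} we can fix $\sigma_0$ such that, for $\sigma\geq\sigma_0$, no front is stationary for any $\theta\in[\theta_0,1)$, and all fronts advance for $\theta=\theta_0$. Let $\sigma\geq\sigma_0$ and $\theta_1\in[\theta_0,1)$. By Lemma \ref{lem:limit}, for $a$ large enough $P_1(a)$ has no admissible solution with $c=0$ and $\theta\in[\theta_0,\theta_1]$, and none with $c\leq0$ and $\theta=\theta_0$.

Homotopy invariance in $\theta$, excision and Lemma \ref{lem:degree} now give
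$$
\deg(\mathrm{Id}-\mathcal K_1,\Omega_{\theta_1}\cap\{c>0\},0)=\deg(\mathrm{Id}-\mathcal K_1,\Omega_{\theta_0}\cap\{c>0\},0)=\deg(\mathrm{Id}-\mathcal K_1,\Omega_{\theta_0},0)=\pm1.
$$
Thus, for $\theta=\theta_1$ and all large $a$, there is an admissible solution with $c>0$. Lemma \ref{lem:limit} provides a front with $c\geq0$, and $c=0$ is excluded.\fdem

\subsection{The retreating front}

The computation above shows that the retreating solutions have total degree zero, so it cannot detect them. This is why we use the truncated equation.

\medskip

\noindent{\bf Proof of Theorem \ref{th:ret} $(i)$.} Put $\delta:=\ep/20$ and fix $\gamma>0$ such that $\Phi(-\delta)<\frac12-\gamma$. Consider any sequence $\sigma\to\infty$, with $1-\theta\leq e^{-(\Lambda+\ep)\sigma}$. Lemmas \ref{lem:degree} and \ref{lem:limit} provide fronts of the truncated equation, with $w\leq2/\sigma$. It is enough to prove that, for large $\sigma$, the truncation \eqref{trunc} is inactive.

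By Lemma \ref{lem:edge}, $s:=-c\to\sqrt2$. Moreover $m(\sigma y)\to\Phi(y)$, uniformly on $\R$ because $\phi_\sigma*v$ is monotone. In particular $\frac12-\gamma<s^2/4$ for large $\sigma$.

\smallskip

\noindent\emph{Step 1: We show that $\int_{-\infty}^0v=o(\sigma)$.} Let $\eta>0$. For large $\sigma$ we have $q\leq\Phi(-\eta)+o(1)\leq s^2/4$ on $(-\infty,-\eta\sigma]$. If $\xi<-\eta\sigma$, then $e^{-sx/2}v$ is convex on $[\xi,-\eta\sigma]$ and vanishes at $\xi$, so it is increasing. In any case $v(x)\leq e^{s(x+\eta\sigma)/2}$ for $x\leq-\eta\sigma$. Hence $\int_{-\infty}^0v\leq\eta\sigma+2/s$.

\smallskip

\noindent\emph{Step 2: Saturation.} On $(-\infty,\xi]$ we have $q<s^2/4$, so $e^{-sx/2}w$ is convex. It vanishes at $\xi$, so it is decreasing. It follows that $\phi_\sigma*w\geq e^{-1}\phi_\sigma(1)\,w$. Define
$$
K:=\frac{2e(1-\theta)}{\phi_\sigma(1)}\leq C\sigma(1-\theta),\qquad q_*:=\min\Big\{\big(1+\tfrac2\sigma\big)\phi_\sigma*v,\ \tfrac12-\gamma\Big\}.
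$$
On the set $\{w>K\}$ we then have $m\leq\phi_\sigma*v-(1-\theta)$, and therefore $q\leq q_*$. The components of this set are bounded. Indeed, on an unbounded one, $(w'-sw)'=-qw$ would stay above a positive constant near $-\infty$.

\smallskip

\noindent\emph{Step 3: The amplification is at most $e^{\Lambda\sigma+o(\sigma)}$.} Let
$$
\lambda_*:=\frac{s-\sqrt{s^2-4q_*}}2,\qquad\omega:=\frac{\sqrt{s^2-2+4\gamma}}2,\qquad\ell(x):=\omega\int_0^\infty e^{-\omega t}\lambda_*(x+t)\,dt .
$$
Then $\omega\to\sqrt\gamma$. Since $\lambda_*$ is nondecreasing, $0\leq\lambda_*\leq\ell\leq\frac s2-\omega$. Also $\ell'=\omega(\ell-\lambda_*)$, so that
$$
\ell'+\ell^2-s\ell+q_*=(\ell-\lambda_*)(\omega+\ell+\lambda_*-s)\leq0.
$$
On a component $(\alpha,\beta)$ of $\{w>K\}$, the function $r:=w'/w$ satisfies $r'+r^2-sr+q_*\geq0$. If $r>\ell$ at some point, this inequality persists up to $\beta$, whereas $r(\beta)\leq0$. Hence $r\leq\ell$ on $(\alpha,\beta)$, and
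$$
\sup w\leq K\exp\int_{-\infty}^0\ell=K\exp\Big(\frac{\ell(0)}\omega+\int_{-\infty}^0\lambda_*\Big).
$$
Now $\phi_\sigma*v\leq\Phi(\cdot/\sigma)+\phi_\sigma*(v\mathbf 1_{(-\infty,0)})$, and the last term has integral $o(\sigma)$ by Step 1. As a function of $q_*\in[0,\frac12-\gamma]$, $\lambda_*$ is increasing, uniformly Lipschitz, and vanishes at $0$. By dominated convergence and \eqref{Lambda}, $\int_{-\infty}^0\lambda_*\leq\Lambda\sigma+o(\sigma)$. We conclude that, for large $\sigma$,
\begin{equation}\label{small}
\sup w\leq e^{-\ep\sigma/2}.
\end{equation}

\noindent\emph{Step 4: Conclusion.} In \eqref{lin} we have $|c|\leq2$ and $|q|\leq2$. Hence \eqref{small} gives $|f'(\xi)|\leq Ce^{-\ep\sigma/2}$, and Gronwall's lemma gives $\theta/2=|f(0)|\leq e^{5|\xi|}|f'(\xi)|$. Therefore $\xi\leq-\delta\sigma$ for large $\sigma$. Wherever $U>\theta$ we thus have
$$
Um\leq\Phi(-\delta)+o(1)<\tfrac12-\gamma<2-\sigma w .
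$$
So $q=Um$ everywhere, and $(c,U)$ is a retreating front of \eqref{tw}.\fdem

\section{Behavior of the fronts at $-\infty$}\label{s:left}

It remains to prove Theorem \ref{th:adv} $(iii)$. By \eqref{gap}, $c_0\leq|c|\leq1/c_0$ for large $\sigma$. We work on the half-line $J:=(-\infty,\xi-\sigma]$, on which $\inf w>0$. If $c<0$ we change $x$ into $-x$. This turns $J$ into a right half-line and $c$ into $|c|$, and it preserves the conclusions of Lemmas \ref{lem:test} and \ref{lem:unif}. The orientation of $J$ plays no role below, so we assume $c>0$.

Where $w>0$, the function $r:=w'/w$ solves
\begin{equation}\label{ric2}
r'=-r(r+c)-Um .
\end{equation}
We have $|Um|\leq C\sigma^2$, and $r$ can blow up only at $\xi$. Hence, at distance at least $1$ from $\xi$,
\begin{equation}\label{rbound}
|r|\leq C\sigma,\qquad|r'|\leq C\sigma^2 .
\end{equation}
We shall use an identity whose integrand is nonnegative except where $w$ decreases steeply. The next lemma controls these places.

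\begin{lem}[Resources ahead of a steep descent]\label{lem:steep}
For $\sigma$ large enough, if $\alpha\in J$, $r(\alpha)=-c/2$ and $r'(\alpha)\leq0$, then $m>0$ on $[\alpha,\alpha+2\sqrt\sigma]$.
\end{lem}

\noindent{\bf Proof.} Put $\mu:=m(\alpha)$. By \eqref{ric2}, $\mu U(\alpha)\geq c^2/4$. We first claim that $\mu\geq1/(C\sigma)$. If $\mu\leq1/\sigma$, then \eqref{unif} gives $\int_\alpha^{\alpha+1}|Um|\leq C$. By \eqref{ric2}, $|r|\leq C$ on $[\alpha,\alpha+1/C]$. Thus $w(\alpha)\leq C\int_\alpha^{\alpha+1}w\leq C\sigma$, and the claim follows.

Suppose that $m$ vanishes in $[\alpha,\alpha+2\sqrt\sigma]$. Then $\mu\leq C\sigma^{-1/2}$, so that $\mu w(\alpha)\geq c^2/8$. Moreover $m'<0$ somewhere in this interval. Let $d:=\sigma^{1/4}$. Since $m''\geq-C\sigma^{-2}$, we have $m'\leq C\sigma^{-3/2}$ on $[\alpha-3d,\alpha]$. Therefore
$$
m\geq\mu-C\sigma^{-5/4}\geq\mu/2\quad\text{ on }[\alpha-3d,\alpha].
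$$
On this interval $w'+cw$ is decreasing, hence at least $cw(\alpha)/2$. Integrating from $\alpha-3d$, we get $w\geq w(\alpha)/4$ on $I:=[\alpha-2d,\alpha-d]$. Lemma \ref{lem:test} then gives $d\,(\mu w(\alpha))^2\leq C$, which is false for large $\sigma$.\fdem

\medskip

\noindent{\bf Proof of Theorem \ref{th:adv} $(iii)$.} \emph{Step 1: An identity.} Let $\rho:=w/U\in(0,1)$. Multiplying the equation by $w'/(Uw)$, we find on $J$
\begin{equation}\label{identity}
-mU'=\Big(\frac12\rho r^2\Big)'+E,\qquad E:=\rho r^2\Big(c+\frac{1+\rho}2\,r\Big).
\end{equation}
Since $\phi'$ is odd, for every interval $[x_1,x_2]$ we have
$$
\int_{x_1}^{x_2}mU'=\big[mU\big]_{x_1}^{x_2}+\int_{x_1}^{x_2}\int_{\R\setminus[x_1,x_2]}\phi_\sigma'(x-y)U(x)U(y)\,dy\,dx .
$$
The double integral is bounded independently of the interval, because $\int|z\phi'(z)|\,dz=1$. Hence, for a given front, the integrals of $E$ over the bounded subintervals of $J$ are uniformly bounded. Note also that
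\begin{equation}\label{good}
E\geq\frac c4\rho r^2\quad\text{ wherever }r\geq-\frac{3c}4 .
\end{equation}

\noindent\emph{Step 2: Steep descents contribute positively.} The components of $\{r<-c/2\}$ in $J$ are bounded, since $w$ is bounded above and away from zero. Call a component $(\alpha,\beta)$, lying in the interior of $J$, {\it steep} if $r<-3c/4$ somewhere in it. On such a component $\rho$ decreases. By \eqref{rbound}, $-3c/4\leq r\leq-c/2$ on an initial segment of length $1/(C\sigma^2)$. So the positive part of $E$ satisfies
$$
\int_\alpha^\beta E_+\geq\frac{\rho(\alpha)}{C\sigma^2}.
$$
Let $L:=\sqrt\sigma$ and $z:=-(r+c)$. By \eqref{ric2} and Lemma \ref{lem:steep}, $z'=z^2+cz+Um\geq cz$ on $[\alpha,\alpha+2L]$. With \eqref{rbound}, this gives $z\leq C\sigma e^{-cL}$ on $[\alpha,\alpha+L]$. Since $E\geq-\rho r^2z$ where $r<0$, we get
$$
E_-\leq C\sigma^3e^{-cL}\rho(\alpha)\quad\text{ on }(\alpha,\beta)\cap[\alpha,\alpha+L].
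$$
On the rest of $(\alpha,\beta)$ we use $E_-\leq C\sigma^3\rho$ and $\rho(x)\leq w(x)/\theta\leq C\sigma^2\rho(\alpha)e^{-c(x-\alpha)/2}$. Altogether
$$
\int_\alpha^\beta E\geq\rho(\alpha)\Big(\frac1{C\sigma^2}-C\sigma^5e^{-c_0\sqrt\sigma/2}\Big)\geq\frac{\inf_J\rho}{2C\sigma^2}>0,
$$
provided $\sigma$ exceeds a constant depending only on $\phi$ and $\theta_0$.

\smallskip

\noindent\emph{Step 3: Conclusion.} By Steps 1 and 2 there are finitely many steep components. Then \eqref{good} shows that $\int_J\rho r^2<\infty$, and so $\int_JU'^2<\infty$. As $U''$ is bounded, $U'\to0$ at the infinite end of $J$. Every limit of translates of $U$ in that direction is therefore a constant solution of \eqref{tw}. It is larger than $\theta$ by \eqref{bc}, so it equals $1$.\fdem

\end{document}
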